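\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\ex}{ex}

\title[A domination criterion for Ramsey goodness]
{A Domination Criterion for the Ramsey Goodness of Trees, Planar Graphs, and Other Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the families of trees, and of connected planar graphs, that
are Ramsey good for every fixed graph.  Fix a graph $F$ whose smallest
possible color class has order $a$, and let $G$ be a large connected
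$n$-vertex graph of bounded degeneracy with sublinear separators.  We prove
that
\[
 R(G,F)=(\chi(F)-1)(n-1)+a
\]
whenever every $j\le a$ vertices of $G$ leave at least $Cn^{1-j/a}$ vertices
undominated.  In particular, maximum degree $n/a-O(1)$ suffices.  If the
condition first fails at $j=k$, the formula is correct up to
$O(n^{1-k/a})$.  The positive exponents in both statements are optimal.  We
also deduce that the star has the largest Ramsey number versus $F$ among all
trees of a given large order, and we extend the inequality of Erd\H{o}s
Problem~550 to every fixed graph $F$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which families of trees, of planar graphs, and more
generally of degenerate graphs with small separators are Ramsey good with
respect to every fixed graph.

The Ramsey number $R(G,F)$ is the smallest $N$ for which each red--blue
coloring of $K_N$ has a blue $G$ or a red $F$.  Fix a graph $F$ with at least
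one edge.  Write $\chi(F)=q+1$, and let $a=\sigma(F)$ be the least order of a
class in a proper $(q+1)$-coloring of $F$.  If $G$ is connected and has
$n\ge a$ vertices, then $q$ blue cliques of order $n-1$ and one of order
$a-1$, joined in red, show that the \emph{excess}
\[
 \exc(G,F)=R(G,F)-\bigl(q(n-1)+a\bigr)
\]
is nonnegative~\cite{Burr}.  One calls $G$ \emph{$F$-good} when the excess is
zero~\cite{BurrErdos}.

All trees are good for cliques, by Chv\'atal's theorem~\cite{Chvatal}, but
large stars are not good even for $C_4$.  Erd\H{o}s, Faudree, Rousseau, and
Schelp~\cite{EFRS85} showed that the excess of a large tree is $o(n)$, and
that it vanishes if the degrees are bounded.  For $m_1\le\cdots\le m_{q+1}$
and large trees $T$, they later proposed~\cite{EFRS89} the inequality
\begin{equation}\label{eq:550}
 R(T,K_{m_1,\ldots,m_{q+1}})\le q\bigl(R(T,K_{m_1,m_2})-1\bigr)+m_1.
\end{equation}
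This is Erd\H{o}s Problem~550, recently proved by Li~\cite{Li}.  It bounds one
unknown excess by another, and so leaves two underlying questions.  When is
the excess zero, and how large is it otherwise?

We address both questions for a much wider range of graphs.  Call a class
$\cG$ of connected graphs \emph{separable} if its members have bounded
degeneracy and, for each $\eps>0$, every member of sufficiently large order
$n$ can be broken into components of order at most $\eps n$ by deleting at
most $\eps n$ vertices.  Examples are the trees, the connected members of any
proper minor-closed class~\cite{AST}, and connected graphs of bounded degree
and bandwidth $o(n)$.  The relevant parameters turn out to be
\[
 u_j(G)=\min\bigl\{|V(G)\setminus N[Q]|:Q\subseteq V(G),\ |Q|=j\bigr\},
\]
where $N[Q]$ consists of $Q$ and its neighbors.  Thus $u_0(G)=n$ and
$u_1(G)=n-1-\Delta(G)$.

\begin{theorem}[Domination criterion]\label{thm:main}
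Fix $F$ and a separable class $\cG$.  There are $C$ and $n_0$ such that the
following holds for all $G\in\cG$ of order $n\ge n_0$.  If
\begin{equation}\label{eq:criterion}
 u_j(G)\ge Cn^{1-j/a}
\end{equation}
for $1\le j\le a$, then
\[
 R(G,F)=q(n-1)+a.
\]
If $1\le k\le a$ and \eqref{eq:criterion} holds for $1\le j<k$, then
$\exc(G,F)\le Cn^{1-k/a}$.
\end{theorem}

The matching lower bound applies to every connected graph $G$.

\begin{theorem}[Converse]\label{thm:lower}
For every $a\ge2$ there are $b_0\ge a$ and $c>0$ such that, if
$F=K_{a,m_2,\ldots,m_{q+1}}$ with $m_2,\ldots,m_{q+1}\ge b_0$, then every
connected graph $G$ of sufficiently large order $n$ satisfies
\[
 \exc(G,F)\ge cn^{1-j/a}-u_j(G)\qquad(1\le j<a).
\]
\end{theorem}

For these $F$ the two theorems give the order of the excess.  It is
$\Theta(n^{1-k/a})$ if $k<a$, \eqref{eq:criterion} holds for $1\le j<k$, and
$u_k(G)\le\frac c2n^{1-k/a}$.  They also give the characterization announced
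above.  As in~\cite{ABS}, a class is \emph{always-good} if, for each $F$, all
its sufficiently large members are $F$-good.

\begin{corollary}[Always-good classes]\label{cor:always}
A separable class $\cG$ is always-good if and only if, for each fixed $j$, its
$n$-vertex members satisfy $u_j(G)\ge n^{1-o(1)}$.
\end{corollary}

Since $u_j(G)\ge n-j(\Delta(G)+1)$, Theorem~\ref{thm:main} shows that every
large tree or connected planar graph with
\[
 \Delta(G)\le\frac{n}{\sigma(F)}-C-1
\]
is $F$-good.  For $a\ge2$ the denominator cannot in general be lowered to
$a-1$: apply Theorem~\ref{thm:lower} to a tree with $a-1$ vertices of degree
$n/(a-1)-O(1)$.

For a particular $F$, its Tur\'an exponent can replace $1/a$.  Let
$\cM=\cM(F)$ be the family of graphs obtained from $F$ by deleting $q-1$
independent sets, a form of Simonovits's decomposition family.  Call $\alpha$
\emph{admissible} if either $\alpha=1/a$, or $0<\alpha<1$, the number
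$1/\alpha$ is not an integer, and $\ex(m,\cM)=O(m^{2-\alpha})$.

\begin{theorem}[General exponent]\label{thm:alpha}
Fix $F$, an admissible $\alpha$, and a separable class $\cG$.  There is $C$
such that, for all $G\in\cG$ of sufficiently large order $n$ and all
$1\le k\le\lfloor1/\alpha\rfloor+1$,
\[
 u_j(G)\ge Cn^{1-j\alpha}\quad(1\le j<k)
 \qquad\Longrightarrow\qquad
 \exc(G,F)\le Cn^{1-k\alpha}.
\]
\end{theorem}

For the largest $k$ the bound tends to zero, so $G$ is $F$-good.  Thus
Theorem~\ref{thm:main} is the case $\alpha=1/a$.  As another example, the
Bondy--Simonovits theorem~\cite{BS} gives $R(G,C_{2\ell})=n+\ell-1$ for fixed
$\ell\ge3$ whenever $\Delta(G)\le n-1-Cn^{1/\ell}$.

A tree that violates the criterion has a very simple shape.  This yields two
exact inequalities for all large trees.  Here $R(T,\cM)$ is the least order
that forces a blue $T$ or a red member of $\cM$.

\begin{theorem}[Arbitrary trees]\label{thm:trees}
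For every fixed $F$, every tree $T$ of sufficiently large order $n$ satisfies
\[
 R(T,F)\le R(K_{1,n-1},F)
 \qquad\text{and}\qquad
 R(T,F)\le q\bigl(R(T,\cM)-1\bigr)+a.
\]
\end{theorem}

The second inequality contains \eqref{eq:550}.  Unlike
Theorem~\ref{thm:main}, it does not extend even to outerplanar graphs; see
Section~\ref{sec:remarks}.

The main argument has the following stages:
\[
 \begin{gathered}
 \text{small separators}\Longrightarrow\text{$q$ almost blue reservoirs}
 \Longrightarrow\text{moment bounds for red degrees}\\
 \Longrightarrow\text{hubs with few common red neighbors}
 \Longrightarrow\text{absorption by bundles}\\
 \Longrightarrow\text{a blue copy of $G$}.
 \end{gathered}
\]
The idea is to embed a bounded set of hubs of $G$ first.  We arrange that only
$O(n^{1-j\alpha})$ relevant host vertices are red to $j$ hubs.  Such a host
vertex can receive only a vertex of $G$ that those hubs do not dominate, and
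the hypothesis on $u_j(G)$ supplies enough of these.  The language of
reservoirs and profiles is taken from~\cite{Li}, as is the signed-expectation
rounding in Section~\ref{sec:trees}.  Placing a separator in one cluster
follows Nikiforov and Rousseau~\cite{NR}.  Deriving degree moments from a
Tur\'an exponent is an idea of F\"uredi and K\"undgen~\cite{FK}, and ending a
random greedy embedding with Hall's theorem is familiar from the blow-up
lemma~\cite{KSS}.

The closest earlier results concern trees and bipartite $F$.  In that case
Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{EFRS88} obtained a hierarchy of
upper bounds governed by the maximum degree, ending with $n+O(1)$.  With
Burr~\cite{BEFRS}, they reduced $R(T,C_4)$ to the case of stars and found the
term of order $n^{1/3}$ for $K_{3,3}$.  Beyond trees, Nikiforov and
Rousseau~\cite{NR} allow arbitrary degrees, but for cliques and related
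special graphs $F$.  Allen, Brightwell, and Skokan~\cite{ABS} allow every $F$,
but require bounded or slowly growing degrees.  Balla, Pokrovskiy, and
Sudakov~\cite{BPS} and Montgomery, Pavez-Sign\'e, and Yan~\cite{MPY} prove
goodness of trees under degree restrictions while letting $F$ grow with $n$,
a regime that we do not treat.

\section{Notation and external inputs}

Copies need not be induced.  We keep $F,q,a,\cM$ as above and put
$b=|V(F)|$.  Then $F\subseteq K_{a,b,\ldots,b}$, with $q$ parts of order $b$.
Every member of $\cM$ has an edge and at most $b$ vertices, and $K_{a,b}$
contains a member of $\cM$.  Joining a member of $\cM$ completely to a
complete $(q-1)$-partite graph with parts of order $b$ creates a copy of $F$.

Fix $d\ge1$ such that all members of $\cG$ are $d$-degenerate.  Each $G\in\cG$
comes with a \emph{degeneracy order}, in which every vertex has at most $d$
earlier neighbors.  Hence $G$ is $(d+1)$-colorable, and any $m$ of its
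vertices span at most $dm$ edges.  A vertex is \emph{low} if its degree is at
most $4d$.  At least $n/2$ vertices are low, so there is an independent set of
at least $n/(4d)$ low vertices.  Note that $u_j(G)$ is nonincreasing in $j$.

We use four known results.  The first combines the regularity lemma with the
embedding lemma; see~\cite{KS}.

\begin{proposition}[Reduced graph]\label{prop:reg}
For each $\delta>0$ and each sufficiently small $\eps>0$ there is $\ell_0$
with the following property.  Every $F$-free graph of sufficiently large
order $N$ has $\ell$ disjoint clusters of equal order, where
$1/\eps\le\ell\le\ell_0$, covering all but at most $\eps N$ vertices.  After
at most $\eps\ell^2$ pairs of clusters are omitted, the pairs of density
greater than $\delta$ form a $K_{q+1}$-free graph.
\end{proposition}

\begin{proposition}[Stability \cite{Sim}]\label{prop:stab}
A $K_{q+1}$-free graph with $\ell\to\infty$ vertices and at least
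$(1-1/q-o(1))\ell^2/2$ edges has a partition into $q$ parts, each of which has
order $(1/q+o(1))\ell$ and spans $o(\ell^2)$ edges.
\end{proposition}

\begin{proposition}[Sunflowers \cite{ER}]\label{prop:sun}
For all $K,t_1$ there is $t_2$ such that any $t_2$ sets of order at most $K$,
not necessarily distinct, include $t_1$ sets for which each point lies in all
of them or in at most one.
\end{proposition}

\begin{proposition}[Point counts {\cite[Lemma~2.7]{BC}}]\label{prop:points}
For all $a,D$ there is $b_0$ such that, for every sufficiently large prime
$p$, any $a$ polynomials of degree at most $D$ have either fewer than $b_0$ or
at least $p/2$ common zeros in $\mathbb F_p^a$.
\end{proposition}

\section{Hubs and bundles in a degenerate graph}

This section concerns $G$ alone.  Let $N^-(v)$ be the set of all neighbors of
$v$ if $v$ is low, and the set of its earlier neighbors otherwise.  In both
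cases $|N^-(v)|\le4d$.  Given an integer $L$ and sets
$P\subseteq S\subseteq V(G)$, a \emph{$P$-bundle} is a set of $L$ vertices
$v\notin S\cup N[P]$ for which the sets $N^-(v)\setminus S$ are pairwise
disjoint.  A bundle will give $L$ separate chances to cover one host vertex.

\begin{lemma}[Bundle lemma]\label{lem:bundles}
For all positive integers $d,L,s,k$ there are $t$ and $C_2$ with the following
property.  Let $G$ be a $d$-degenerate graph of order $n$ with
$u_{k-1}(G)\ge C_2$, and let $S_0$ be a set of at most $s$ vertices.  Then
there are a set $S\supseteq S_0$ with $|S|\le t$ and a collection of disjoint
bundles, with independent union, consisting of
\begin{enumerate}[label=\textup{(\roman*)}]
\item at least $u_{|P|}(G)/C_2$ different $P$-bundles for each
$P\subseteq S$ with $1\le|P|<k$;
\item exactly $\lfloor n/(25dL)\rfloor$ different $\varnothing$-bundles, all
of whose vertices are low.
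\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=1/(200d^2Lk)$.  We choose $C_2$ last, large enough for the
estimates below.  For $|Q|<k$, put $U(Q)=V(G)\setminus N[Q]$, and let $\Pi(Q)$
be the set of vertices with more than $\theta|U(Q)|$ neighbors in $U(Q)$.
Degeneracy gives
\[
 \theta|U(Q)||\Pi(Q)|\le2d\bigl(|U(Q)|+|\Pi(Q)|\bigr).
\]
As $\theta|U(Q)|\ge\theta C_2\ge4d$, we get $|\Pi(Q)|\le4d/\theta$.  Define
\[
 S_{i+1}=S_i\cup\bigcup_{Q\subseteq S_i,\ |Q|=i}\Pi(Q)\quad(0\le i<k),
 \qquad S=S_k.
\]
Then $|S|\le t$ for some $t=t(d,L,s,k)$.

Let $P\subseteq S$ with $1\le|P|<k$.  Take the largest $i$ for which
$P\cap S_i$ contains an $i$-set $Q$.  The set $\Pi(Q)$ lies in $S_{i+1}$ and
is disjoint from $Q$.  By maximality of $i$, it is disjoint from $P$.  Hence
$U_P=U(Q)\setminus(S\cup N[P])$ satisfies
\[
 |U_P|\ge(1-k\theta)|U(Q)|-t\ge\tfrac12|U(Q)|\ge\tfrac12u_{|P|}(G).
\]
Since $\Pi(Q)\subseteq S$, each vertex outside $S$ has at most $2\theta|U_P|$
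neighbors in $U_P$.

List the sets $U_P$ as $U_1,\ldots,U_{m-1}$ in nondecreasing order of size,
and put $U_m=V(G)$.  Here $m\le2^t$.  For $i<j$,
\[
 \sum_{v\in U_i}|N[v]\cap U_j|\le|U_i|+2d|U_i\cup U_j|\le5d|U_j|.
\]
So at least half the vertices $v\in U_i$ satisfy
\begin{equation}\label{eq:modest}
 |N[v]\cap U_j|\le10dm|U_j|/|U_i|\qquad\text{for all }j>i.
\end{equation}
Among these vertices choose an independent set $U_i'$ of order at least
$|U_i|/(4d)$.

Put $\eps=1/(400d^2m^2L)$.  For $j=1,\ldots,m-1$ in turn, we build
$\lceil\eps|U_j|\rceil\le2\eps|U_j|$ bundles in $U_j'$, one vertex at a time.
The next vertex must avoid three sets.
\begin{itemize}
\item The closed neighborhoods of vertices chosen at earlier stages.  By
\eqref{eq:modest}, these contain at most $20dm^2L\eps|U_j|=|U_j|/(20d)$
vertices of $U_j$.
\item The at most $2\eps L|U_j|\le|U_j|/(200d)$ vertices already chosen at
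this stage.
\item The neighbors of $N^-(v)\setminus S$, for $v$ in the current bundle.
At most $8dL\theta|U_j|\le|U_j|/(25d)$ of these lie in $U_j$.
\end{itemize}
The total is less than $|U_j'|$, so a choice exists.  This proves (i).

Finally, build the $\varnothing$-bundles from the at least $n/2$ low vertices.
We exclude $S$ and the at most $n/(20d)$ vertices in closed neighborhoods from
earlier stages.  We exclude the closed neighborhoods of the low vertices
already chosen at this stage, which contain at most $5d\cdot n/(25d)=n/5$
vertices.  Since $\Pi(\varnothing)\subseteq S$, the disjointness condition in
the current bundle excludes at most $4dL\theta n\le n/50$ more.  Again a
choice exists.
\end{proof}

\section{Reservoirs in a hypothetical counterexample}\label{sec:res}

A \emph{critical sequence} consists of graphs $G\in\cG$ of orders
$n\to\infty$ and colorings of $K_N$, with $N=(q+o(1))n$, that have no blue $G$
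and no red $F$.  In this section and the next we fix such a sequence.  All
statements are for sufficiently large $n$, and error terms are uniform over
the vertices and sets involved.

\begin{lemma}[No sparse red pair]\label{lem:pair}
For each $0<\eta<1$ there is $\delta>0$ such that, for every fixed $\mu>0$ and
large $n$, any disjoint sets $A,B$ with $|A|\ge\mu n$ and $|B|\ge(1+\eta)n$
have red density greater than $\delta$ between them.
\end{lemma}

\begin{proof}
Put $\tau=\eta/(20d)$, $\kappa=\tau^b$, and $\delta=\tau\kappa\eta/(8q)$.  Call
a set $U$ \emph{sparse} if the red graph on $U$ has maximum degree at most
$\tau|U|$.  Every set has a sparse subset of relative size at least $\kappa$.
Indeed, while the current set is not sparse, pass to a red neighborhood of
relative size greater than $\tau$.  There is no red $K_b$, so this happens
fewer than $b$ times.

By repeated extraction, $B$ contains disjoint sparse sets $B_1,\ldots,B_m$,
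each of order at least $\kappa\eta n/2$, with total order at least
$(1+\eta/2)n$.  Suppose that the red density between $A$ and $B$ is at most
$\delta$.  Since $N\le2qn$, half the vertices of $A$ have at most
$4q\delta n\le\tau\min_i|B_i|$ red neighbors in $B$.  Let $A'$ be a sparse set
of at least $\kappa\mu n/2$ such vertices.

Choose $S\subseteq V(G)$ of order $o(n)$ such that all components of $G-S$
have order $o(n)$.  While some vertex outside $S$ has at least $2d$ neighbors
in $S$, add it to $S$.  By degeneracy this at most doubles $|S|$.  Embed
$G[S]$ greedily in blue in $A'$, using the degeneracy order.

The number $m$ is bounded, and $\sum_i(1-4d\tau)|B_i|\ge(1+\eta/5)n$.  We can
therefore distribute the components of $G-S$ so that $B_i$ receives at most
$(1-4d\tau)|B_i|$ vertices.  Embed them in the degeneracy order.  Each new
vertex has at most $3d$ embedded neighbors, each of which excludes at most
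$\tau|B_i|$ positions.  We obtain a blue $G$, a contradiction.
\end{proof}

\begin{proposition}[Reservoirs]\label{prop:res}
There are disjoint sets $W_1,\ldots,W_q$, each of order $n+o(n)$, such that
every vertex of $W_i$ has $o(n)$ red neighbors in $W_i$ and $o(n)$ blue
neighbors in each $W_j$ with $j\ne i$.
\end{proposition}

\begin{proof}
Fix $\eta$, take $\delta\le\eta$ from Lemma~\ref{lem:pair}, and apply
Proposition~\ref{prop:reg} to the red graph with $\eps$ small in terms of
$\delta$.  For each cluster, the other clusters to which its red density is at
most $\delta$ have total order less than $(1+\eta)n$.  The $K_{q+1}$-free
reduced graph therefore has at least $(1-1/q-O(\eta))\ell^2/2$ edges.  Let
$\eta$ tend to zero sufficiently slowly.  Proposition~\ref{prop:stab} gives
disjoint sets $V_1,\ldots,V_q$ of order $n+o(n)$, each spanning $o(n^2)$ red
edges.  After deleting $o(n)$ vertices, all red degrees inside each $V_i$ are
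$o(n)$.

It remains to show that there are $o(n^2)$ blue edges between these sets,
since deleting $o(n)$ more vertices then gives the $W_i$.  Suppose instead
that, along a subsequence, the blue density between $V_1$ and $V_2$ is at
least a constant $\beta>0$.  Choose $A\subseteq V_1$ of order
$\lceil n/(8d)\rceil$ with blue density at least $\beta$ to $V_2$.  Let $B$ be
the set of vertices of $V_2$ with at least $\beta|A|/2$ blue neighbors in $A$.
Then $|B|\ge\beta|V_2|/2$.

Let $I$ be an independent set of at least $n/(4d)$ low vertices of $G$, and
take $I'\subseteq I$ of order $\lfloor\beta|A|/(32d)\rfloor$.  Embed $G-I$ in
blue in the degeneracy order.  Place each neighbor of $I'$ uniformly at random
among its available positions in $A$, and place the other vertices greedily in
$V_1\setminus A$, where there is $\Omega(n)$ spare room.  At a random step at
most $\beta|A|/8+o(n)\le\beta|A|/4$ positions in $A$ are unavailable.  Hence,
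for $v\in I'$ and $y\in B$, all neighbors of $v$ land in the blue neighborhood
of $y$ with probability at least $(\beta/4)^{4d}$.

Some outcome has $\Omega(n^2)$ such pairs $(v,y)$, and these contain a
matching of size $\Omega(n)$.  Use it to embed $\Omega(n)$ vertices of $I'$ in
$V_2$.  The rest of $I$ now embeds greedily in $V_1$, because $\Omega(n)$
positions remain unused throughout and only $o(n)$ of them are excluded at
each step.  This is a blue $G$, a contradiction.
\end{proof}

\section{Reservoir profiles and hub selection}\label{sec:hubs}

Fix an admissible $\alpha$ and put $J=\lfloor1/\alpha\rfloor\ge1$.  For any
host vertex $x$, let $\rho_i(x)$ be the proportion of $W_i$ joined to $x$ in
red.

For $\Lambda\subseteq[q]$, a \emph{frame on $\Lambda$} consists of a $b$-set in
each $W_j$, $j\in\Lambda$, with all edges between different sets red.  Its
\emph{link} is the set of vertices red to the whole frame.  The link of a
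frame on $[q]$ has at most $a-1$ vertices.  The link of a frame on
$[q]\setminus\{i\}$ contains all but $o(n)$ vertices of $W_i$.  It contains no
red member of $\cM$, and in particular no red $K_{a,b}$.

\begin{lemma}[Frame sampling]\label{lem:frame}
Fix $0<\zeta\le1$ and $\Lambda\subseteq[q]$.  Consider a nonempty list of
vertex sets, each with at least $\zeta|W_j|$ common red neighbors in $W_j$ for
every $j\in\Lambda$.  Then the link of some frame on $\Lambda$ contains at
least a $(\zeta/2)^{qb}$ proportion of the listed sets.
\end{lemma}

\begin{proof}
Sample $b$ vertices independently and uniformly from each $W_j$,
$j\in\Lambda$, one at a time.  Fix a listed set $A$.  At each step, with
conditional probability at least $\zeta-o(1)$, the sampled vertex is new, red
to $A$, and red to the earlier samples from other reservoirs.  Averaging over
the list proves the lemma.
\end{proof}

Applying the lemma to singletons shows that, for fixed $0<\zeta\le1$,
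\begin{equation}\label{eq:X}
 X_\zeta=\{x:\rho_i(x)>\zeta\text{ for all }i\}
 \qquad\text{satisfies}\qquad |X_\zeta|\le a(2/\zeta)^{qb}.
\end{equation}
Put
\[
 \gamma=\frac1{1000d^2},\qquad K=\lceil a(2/\gamma)^{qb}\rceil,
\]
and call an index $i$ \emph{open} for $x$ if $\rho_i(x)\le\gamma$.  The
vertices with no open index form $X_\gamma$, which has order at most $K$.  Let
$Y_i$ be the set of vertices whose only open index is $i$.  Let $D_i$ be the
set of vertices for which $i$ and at least one other index are open.  Then
$W_i\subseteq Y_i$, and both $Y_i\setminus W_i$ and $D_i$ have order $o(n)$.

\begin{lemma}[Moment bounds]\label{lem:moments}
There is $C_0=C_0(F,d,\alpha)$ such that the following hold for every $i$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Any $K$ vertices of $Y_i$ have $o(n)$ common red neighbors in $W_i$.
\item The $m$th largest of the numbers $\rho_i(x)$, $x\in Y_i$, is at most
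$C_0m^{-\alpha}$.
\item $\sum_{x\in Y_i}\rho_i(x)^j\le C_0n^{1-j\alpha}$ for $1\le j\le J$.
\end{enumerate}
\end{lemma}

\begin{proof}
All frames in this proof are on $[q]\setminus\{i\}$.  By
Lemma~\ref{lem:frame}, some link contains $a$ of any given $K$ vertices of
$Y_i$.  These $a$ vertices have fewer than $b$ common red neighbors in the
link, which proves (i).

A set consisting of one vertex of $Y_i$ and at most $a$ vertices of $W_i$ has
at least $\gamma|W_j|/2$ common red neighbors in $W_j$ for each $j\ne i$.  So
a constant proportion of any list of such sets lies in a single link.

Suppose first that $\alpha=1/a$.  List the pairs $(x,A)$ in which $x\in Y_i$
and $A$ is a set of $a$ red neighbors of $x$ in $W_i$.  Within a link each $A$
occurs fewer than $b$ times.  Therefore
\[
 \sum_{x\in Y_i}\binom{\rho_i(x)|W_i|}{a}=O(n^a).
\]
Since $z^a\le a^a\binom za+a^a$ for integers $z\ge0$, it follows that
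$\sum_{x\in Y_i}\rho_i(x)^a=O(1)$.  This gives (ii), and H\"older's inequality
gives (iii).

In the other case, let $Q$ consist of $m$ vertices of $Y_i$ with the largest
values of $\rho_i$, and list the red pairs $(x,w)\in Q\times W_i$.  Split
$W_i$ into $O(n/m)$ sets of order at most $m$.  Within a link, each of these
sets together with $Q$ spans $O(m^{2-\alpha})$ red edges.  So the whole list
has length $O(nm^{1-\alpha})$, which gives (ii).  Summing (ii) gives (iii),
since now $J\alpha<1$.
\end{proof}

\begin{proposition}[Hub selection]\label{prop:hubs}
For every $t\ge b$ there is $C_1=C_1(F,d,\alpha,t)\ge1$ with the following
property.  There are $t$-sets $H_i\subseteq W_i$ and a set
$E\supseteq X_\gamma$ of at most $(q+1)K$ vertices, disjoint from every $W_i$
and every $D_i$, such that
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3em]
\item each $H_i$ is a blue clique;
\item all but at most $a-1$ vertices of $E$ are completely blue to some $H_i$;
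\item for $1\le j\le J$, at most $C_1n^{1-j\alpha}$ vertices of
$Y_i\setminus E$ have at least $j$ red neighbors in $H_i$, and no vertex of
$Y_i\setminus E$ has more than $J$;
\item each vertex of $H_i$ has at most $2\gamma|D_i|$ red neighbors in $D_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $t_1=2^{(q+1)K}t$ and take $t_2$ from Proposition~\ref{prop:sun}.  As
$(J+1)\alpha>1$, we can fix $\zeta>0$ so small that
\begin{equation}\label{eq:light}
 q(3t_2)^{J+1}\sum_{m\ge1}\min\{\zeta,C_0m^{-\alpha}\}^{J+1}<\frac14.
\end{equation}
Call $x\in Y_i$ \emph{heavy} if $\rho_i(x)>\zeta$, and \emph{light} otherwise.
Heavy vertices lie outside the reservoirs, and their number is bounded by
Lemma~\ref{lem:moments}(ii).  By part (i) of that lemma, all but $o(n)$
vertices of $W_i$ have fewer than $K$ heavy red neighbors in $Y_i$.  By
Markov's inequality, at least half of $W_i$ satisfies the bound in (H4).  Let
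$W_i'$ be the set of vertices with both properties, so that
$|W_i'|\ge|W_i|/3$.

Sample $t_2$ vertices independently and uniformly from each $W_i'$.  With
probability $1-o(1)$ they are distinct, joined in blue within each reservoir,
and joined in red between reservoirs.  A vertex $x\in Y_i$ is red to at least
$j$ samples from $W_i'$ with probability at most $(3t_2\rho_i(x))^j$.  For
large $C_1$, Lemma~\ref{lem:moments}(iii) and Markov's inequality show that,
with probability at least $3/4$, there are at most $C_1n^{1-j\alpha}$ such
vertices for all $i$ and all $j\le J$.  By \eqref{eq:light}, with probability
at least $3/4$, no light vertex of any $Y_i$ is red to more than $J$ samples
from $W_i'$.  Fix an outcome with all these properties.

For each $i$, apply Proposition~\ref{prop:sun} to the sets of heavy red
neighbors in $Y_i$ of the samples from $W_i'$.  We obtain $t_1$ samples such
that every heavy vertex of $Y_i$ is red to all of them or to at most one.
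Fewer than $K$ heavy vertices are of the first kind.  Let $E$ consist of these
vertices, over all $i$, together with $X_\gamma$.  Among the $t_1$ samples,
choose a $t$-set $H_i$ whose members have the same red neighborhood in $E$.

Now (H1), (H3), and (H4) hold.  A vertex of $E$ that is not completely blue to
any $H_i$ is completely red to all of them.  Their union contains a frame on
$[q]$, so (H2) follows.
\end{proof}

\section{The final count and the embedding}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:alpha}]
We first fix the constants.  Choose an integer $L>6/\alpha$ so large that
\begin{equation}\label{eq:L}
 \sum_{m\ge1}\bigl(120d^2\min\{\gamma,C_0m^{-\alpha}\}\bigr)^L<\frac14.
\end{equation}
This is possible because $120d^2\gamma=0.12$.  Take $t\ge b$ and $C_2\ge1$
that work in Lemma~\ref{lem:bundles} for $s=(4d+1)(q+1)K$ and every
$k\le J+1$.  Take $C_1$ from Proposition~\ref{prop:hubs} and put $C=qC_1C_2$.
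The order of choice is
\[
 (F,d,\alpha)\longrightarrow(\gamma,K,C_0)\longrightarrow L
 \longrightarrow(t,C_2)\longrightarrow C_1\longrightarrow C.
\]

Suppose that Theorem~\ref{thm:alpha} fails with this $C$.  Then, for some
$k\le J+1$, there is a critical sequence with
\[
 N=q(n-1)+a+\lfloor Cn^{1-k\alpha}\rfloor,\qquad
 u_j(G)\ge Cn^{1-j\alpha}\quad(1\le j<k).
\]
In particular $u_{k-1}(G)\ge C_2$.  Apply Sections~\ref{sec:res}
and~\ref{sec:hubs} to this sequence.

\smallskip
\noindent\emph{Choosing a reservoir.}
Discard the at most $a-1$ exceptions in (H2), and partition the rest of $E$
into sets $E_i$ with $E_i$ completely blue to $H_i$.  Let $Y_i'$ be the set of
vertices of $Y_i\setminus E$ with fewer than $k$ red neighbors in $H_i$, and
discard the rest of $Y_i\setminus E$.  By (H3), this second step discards at
most $\lfloor Cn^{1-k\alpha}\rfloor$ vertices in total.  At least $q(n-1)+1$
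vertices remain.  Each lies in some $E_i$, in some $Y_i'$, or in at least two
of the sets $D_i$.  Hence some $i$ satisfies
\begin{equation}\label{eq:capacity}
 |E_i|+|Y_i'|+\lceil|D_i|/2\rceil\ge n.
\end{equation}
Fix this $i$.  We construct a blue embedding $\phi$ of $G$ in
$E_i\cup Y_i'\cup D_i$.

\smallskip
\noindent\emph{Placing the hubs.}
Choose an independent set $I_0$ of $|E_i|$ low vertices, and apply
Lemma~\ref{lem:bundles} with $S_0=N[I_0]$.  Map $I_0$ onto $E_i$, and map
$S\setminus I_0$ injectively into $H_i$.  This embeds $G[S]$ in blue, and
$I_0$ has no neighbors outside $S$.  For $x\in Y_i'\setminus\phi(S)$ put
\[
 P(x)=\{v\in S\setminus I_0:\phi(v)x\text{ is red}\},
\]
so that $|P(x)|<k$.  Split $Y_i'\setminus\phi(S)$ into the set $W$ of those
$x\in W_i$ with $P(x)=\varnothing$ and $\rho_i(x)\le n^{-\alpha/2}$, and the
remainder $Z$.  By (H3) and Lemma~\ref{lem:moments}(ii), we have $|W|=n+o(n)$
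and $|Z|=o(n)$.

Assign to each $x\in Z$ its own $P(x)$-bundle.  There are enough of them.
Indeed, a given set $P$ of order $j\ge1$ occurs for at most
$C_1n^{1-j\alpha}\le u_j(G)/C_2$ vertices, and there are $\Omega(n)$
$\varnothing$-bundles.  Next choose $|D_i|$ vertices from unassigned
$\varnothing$-bundles, and match them to $D_i$ by a uniformly random bijection
$x\mapsto v_x$.  Let $I$ be the union of all the $\varnothing$-bundles.

\smallskip
\noindent\emph{The random phase.}
Embed $G-(S\cup I)$ in the degeneracy order, as follows.  If the next vertex
$v$ belongs to the bundle of a still unused $x\in Z$, and the images of all
embedded neighbors of $v$ are blue to $x$, set $\phi(v)=x$.  Otherwise choose
$\phi(v)$ uniformly among the unused vertices of $W$ that are blue to the
images of all embedded neighbors of $v$.

Neighbors in $S$ exclude no vertex of $W$.  There are at most $d$ other
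embedded neighbors, and their images lie in $Y_i$.  So the number of choices
at a random step is at least
\[
 |W|-(n-|I|)-d\gamma|W_i|\ge\frac n{25d}-\frac n{1000d}-o(n)
 \ge\frac{|W_i|}{30d}.
\]
Conditionally on the past, a random step therefore chooses a red neighbor of
a given host vertex $x$ with probability at most $30d\rho_i(x)$.

Say that a bundle is \emph{blocked for $x$} if, at the end of this phase, each
of its members $v$ has a vertex in $N^-(v)\setminus S$ whose image is red to
$x$.  The union of the bundles is independent, so all vertices of these sets
are placed by random steps.  The $L$ sets are disjoint and have order at most
$4d$.  A union bound over the choices of one vertex from each gives
\[
 \Pr(\text{a given bundle is blocked for }x)\le\bigl(120d^2\rho_i(x)\bigr)^L.
\]
Consider the following events.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $x\in Z$, the bundle assigned to $x$ is not blocked for $x$.
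\item No $\varnothing$-bundle is blocked for any $x\in W$.
\item For at least half of the vertices $x\in D_i$, the images of all
neighbors of $v_x$ are blue to $x$.
\end{enumerate}
By \eqref{eq:L} and Lemma~\ref{lem:moments}(ii), (a) fails with probability
less than $1/4$.  Event (b) fails with probability
$O(n^{2-\alpha L/2})=o(1)$.  For (c), recall that each $v_x$ is low.  By (H4)
and the randomness of the bijection, neighbors in $S$ spoil at most
$8d\gamma|D_i|$ vertices in expectation.  Other neighbors spoil at most
$120d^2\gamma|D_i|$ in expectation.  The sum is at most $0.128|D_i|$, so (c)
fails with probability at most $0.256$.  Fix an outcome in which all three
events hold.

\smallskip
\noindent\emph{Completing the embedding.}
The members of the bundle assigned to $x\in Z$ have no neighbors in $P(x)$.
By (a), every $x\in Z$ with $P(x)\ne\varnothing$ has therefore been used in
the random phase, and every other $x\in Z$ can now be covered by a member of
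its bundle.  Do this, and use (c) to set $\phi(v_x)=x$ for
$\lceil|D_i|/2\rceil$ vertices $x\in D_i$.

Let $I'\subseteq I$ be the set of vertices not yet embedded, and let $W'$ be
the unused part of $W$.  Then $|I\setminus I'|=o(n)$, and
\eqref{eq:capacity} gives $|W'|\ge|I'|$.  Call $v\in I'$ and $x\in W'$
\emph{compatible} if $x$ is blue to the images of all neighbors of $v$.  These
images are at most $4d$ vertices of $W_i$, so $v$ is compatible with all but
$o(n)$ vertices of $W'$.  A set $A\subseteq I'$ violating Hall's condition
must therefore have order at least $|W'|-o(n)\ge|I|-o(n)$.  Then $A$ contains
a whole $\varnothing$-bundle.  By (b), every vertex of $W'$ is compatible with
a member of that bundle, so $A$ satisfies Hall's condition after all.

Thus $I'$ can be matched into $W'$.  Since $I$ is independent, this completes
a blue copy of $G$, a contradiction.
\end{proof}

\section{An algebraic lower bound}

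We use Bukh's random algebraic method~\cite{Bukh}.  The additional point is a
lower bound on the common neighborhood of every set of fewer than $a$
vertices.

\begin{lemma}[Uniformly large codegrees]\label{lem:algebraic}
For each $a\ge2$ there are $b_0\ge a$ and $c'>0$ such that, for all large $m$,
some $K_{a,b_0}$-free graph of order $m$ has the following property: for
$1\le j<a$, any $j$ vertices have at least $c'm^{1-j/a}$ common neighbors.
\end{lemma}

\begin{proof}
Choose a prime $p$ with $m\le p^a\le4^am$ and an $m$-set
$V\subseteq\mathbb F_p^a$.  Put $s=a^2+1$, and let $f$ be a uniformly random
polynomial of degree at most $4as$ in $2a$ variables over $\mathbb F_p$.  Join
distinct $x,y\in\mathbb F_p^a$ if $f(x,y)+f(y,x)=0$.  By interpolation, the
values of $f$ at any $4as$ distinct points are independent and uniform.
Hence, for a $j$-set $Q$ with $j\le a$, the events that the various
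$y\notin Q$ are common neighbors of $Q$ are $2s$-wise independent, each with
probability $p^{-j}$.

If $j<a$ and $Q\subseteq V$, the number of common neighbors in $V$ has mean
$\lambda=(m-j)p^{-j}=\Theta(m^{1-j/a})=\Omega(p)$.  Its $2s$th central moment
equals that of a binomial variable, and so is $O(\lambda^s)$.  The number is
therefore below $\lambda/2$ with probability $O(p^{-s})$.  If $j=a$, the
number of common neighbors in $\mathbb F_p^a$ has bounded $s$th moment, so it
is at least $p/4$ with probability $O(p^{-s})$.

There are $O(p^{a^2})$ sets $Q$, so some $f$ avoids all these events.  For each
$a$-set $Q$, the polynomials $y\mapsto f(x,y)+f(y,x)$, $x\in Q$, then have
fewer than $p/4+a<p/2$ common zeros.  By Proposition~\ref{prop:points} they
have fewer than $b_0$.  The graph induced on $V$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $c=c'/2$ and $z=\lceil c'n^{1-j/a}-u_j(G)\rceil-1$.  We may assume that
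$z\ge0$, since the excess is nonnegative.  Color the complete graph on a set
$V$ of $n+z$ vertices so that the red graph is given by
Lemma~\ref{lem:algebraic}.  Suppose that $V$ contains a blue $G$, and consider
the image of a $j$-set attaining $u_j(G)$.  Each of its common red neighbors
is either unused or the image of an undominated vertex.  There are thus at
most $z+u_j(G)<c'n^{1-j/a}$ of them, a contradiction.

Add $q-1$ disjoint blue cliques of order $n-1$, and color all remaining edges
red.  There is still no blue $G$, since $G$ is connected.  In a red $F$, each
added clique would meet at most one class.  Two classes would then lie wholly
in $V$, giving a red $K_{a,b_0}$.  Hence $R(G,F)\ge q(n-1)+z+2$, and the bound
follows for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:always}]
Sufficiency follows from Theorem~\ref{thm:main}.  Conversely, suppose that
$u_j(G)\le n^{1-\delta}$ for some fixed $j\ge1$ and $0<\delta<1$ and for
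arbitrarily large $G\in\cG$.  Take $a>j/\delta$.  By Theorem~\ref{thm:lower},
$\exc(G,K_{a,b_0})$ tends to infinity along these graphs.
\end{proof}

\section{Arbitrary trees}\label{sec:trees}

\begin{lemma}[Blue degree bound]\label{lem:cap}
In a critical sequence whose graphs are trees $T$ that are not $F$-good, every
host vertex has blue degree at most $n-2$ once $n$ is large.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:main}, some $a$-set $Q$ dominates all but $o(n)$ vertices
of $T$.  So only $o(n)$ edges of $T$ miss $Q$.  At most $a^2$ vertices have
two neighbors in $Q$, and therefore all but $o(n)$ vertices are leaves
attached to $Q$.  Some $v\in Q$ has at least $n/(2a)$ leaf neighbors and
$o(n)$ other neighbors.

Suppose that $z$ has blue degree at least $n-1$.  Then it has at least
$n/(2q)$ blue neighbors in some reservoir $W_i$.  Map $v$ to $z$, and map the
nonleaf neighbors of $v$ to blue neighbors of $z$ in $W_i$.  Extend greedily
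in $W_i$ to all of $T$ except the leaves at $v$; there is $\Omega(n)$ spare
room.  The degree of $z$ now allows those leaves to be added, giving a blue
$T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Put $r=R(T,\cM)$.  By Theorem~\ref{thm:main},
$n\le r\le R(T,K_{a,b})=n+o(n)$.  Both proposed bounds are therefore at least
$q(n-1)+a$ and, using Theorem~\ref{thm:main} for the star, equal to
$(q+o(1))n$.  If either fails for arbitrarily large trees, we obtain a
critical sequence as in Lemma~\ref{lem:cap}, with $N$ equal to that bound.
For $N=R(K_{1,n-1},F)$, the lemma is already a contradiction.

Now let $N=q(r-1)+a$.  We use a finite form of the rounding argument
in~\cite{Li}.  For each vertex $x$, choose an index $h(x)$ minimizing
$\rho_i(x)$, and put $e(x)=\rho_{h(x)}(x)$.  Lemma~\ref{lem:cap} gives
\begin{equation}\label{eq:profile}
 \sum_{j=1}^q(1-\rho_j(x))\le1+o(1),
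 \qquad\text{that is,}\qquad
 \sum_{j\ne h(x)}(1-\rho_j(x))\le e(x)+o(1).
\end{equation}
In particular $\rho_j(x)\ge\max\{e(x),1-e(x)-o(1)\}\ge1/3$ for $j\ne h(x)$.

Choose $\omega_j\in W_j$ independently and uniformly, and let $\nu(x)$ count
the indices $j$ for which $\omega_j$ is not red to $x$.  By
Lemma~\ref{lem:frame}, any $a$ vertices have $o(n)$ common red neighbors in
some reservoir.  For fixed $\zeta$, the set $X_\zeta$ in \eqref{eq:X} is
bounded.  So, with probability $1-o(1)$, at most $a-1$ of its vertices have
$\nu(x)=0$.  Taking expectations gives
\begin{equation}\label{eq:sum}
 \sum_{x\in X_\zeta}e(x)\le3^q\sum_{x\in X_\zeta}\prod_{j=1}^q\rho_j(x)
 \le3^qa.
\end{equation}

Define decreasing constants by
\[
 \zeta_0=1,\qquad
 \beta_s=\frac{2^{-a(2/\zeta_s)^{qb}}}{8aq},\qquad
 \zeta_{s+1}=\frac{\beta_s}{4b}.
\]
By \eqref{eq:sum}, there is $s<16a^23^q$ such that the sets $X=X_{\zeta_s}$
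and $X'=X_{\zeta_{s+1}}\setminus X$ satisfy
$\sum_{x\in X'}e(x)\le1/(16a)$.  Let $W_j'$ consist of the vertices of $W_j$
that are red to every $x\in X'$ with $h(x)\ne j$.  Partition $W_j'$ into at
most $2^{|X|}$ classes according to the red neighborhood in $X$.  By
\eqref{eq:X} and \eqref{eq:profile}, with probability at least
$1-\frac1{16a}-\frac1{8a}-o(1)$, every $\omega_j$ lies in a class
$A_j\subseteq W_j'$ of order at least $\beta_s|W_j|$.

Consider the bounded integer variable $\Sigma=\sum_{x\in X}(\nu(x)-1)$.  By
\eqref{eq:profile}, $\mathbb E\Sigma\le o(1)$.  Also $\Sigma\ge-(a-1)$ with
probability $1-o(1)$.  Hence $\Pr(\Sigma\le0)\ge1/a-o(1)$.  We can therefore
fix an outcome in which the classes $A_j$ exist, $\Sigma\le0$, and at most
$a-1$ vertices of $X$ have $\nu(x)=0$.  Then at most $a-1$ vertices of $X$
have $\nu(x)\ge2$.  Delete them.  Assign each other $x\in X$ to an index $i$
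such that $x$ is red to $\omega_j$ for all $j\ne i$.  Assign each $x\notin X$
to $h(x)$.

Let $x$ be assigned to $i$, and let $j\ne i$.  If $x\in X\cup X'$, then $x$ is
red to all of $A_j$.  Otherwise \eqref{eq:profile} shows that $x$ is red to
all but at most $(\zeta_{s+1}+o(1))|W_j|\le|A_j|/(2b)$ vertices of $A_j$.  By
Lemma~\ref{lem:frame}, any $b$ vertices assigned to $i$ lie in the link of a
frame on $[q]\setminus\{i\}$.  So the vertices assigned to $i$ span no red
member of $\cM$.  They span no blue $T$ either, and hence number at most
$r-1$.  This gives $N\le q(r-1)+a-1$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Inequality \eqref{eq:550} can fail for outerplanar graphs.  Let $n$ be large
and odd, and let $G$ be a path of order $n-1$ together with a vertex joined to
all of it.  A matching on $n$ vertices misses a vertex, so $R(G,K_{1,2})=n$,
and \eqref{eq:550} would give $R(G,K_{1,2,2})\le2n-1$.  Take two sets of order
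$n-1$, joined completely in red, and put a red perfect matching in each.  Add
a vertex $x$ with one red neighbor in each set, and color all other edges
blue.  No red neighborhood contains a red $C_4$, so there is no red
$K_{1,2,2}$.  Only $x$ has blue degree at least $n-1$, and its blue
neighborhood has two blue components of order $n-2$.  Thus
$R(G,K_{1,2,2})\ge2n$.

Two points are not settled here.  First, Theorems~\ref{thm:main}
and~\ref{thm:lower} locate each transition only up to a constant factor.  Even
for stars, the constant is that of a Zarankiewicz-type problem.  Second,
Theorem~\ref{thm:lower} does not cover the last condition $u_a(G)\ge C$.  When
the other conditions hold, its failure changes the Ramsey number by at most a
constant, and it plays no role in Corollary~\ref{cor:always}.  We do not know
whether it is needed for every $a$.  It would be needed if, for some fixed
$b'$ and arbitrarily large orders, there were $K_{a,b'}$-free graphs in which
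every $a$ vertices have at least $a$ common neighbors.

\end{document}
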